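# Data Augmentation with Random Knots: Bayesian Probit, Logit, and Lasso Regression in Nearly Linear Time per Effective Draw

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical data augmentation (DA) algorithms for Bayesian binary regression can need a number of iterations that grows polynomially with the sample size $n$, and each iteration reads all the data. We introduce a DA algorithm without this defect. Its auxiliary variables are the knots of a random piecewise linear potential, in which Hamiltonian motion can be computed exactly. For probit and logit regression with a Gaussian prior, the chain has spectral gap at least $1/4$ for every design, response and prior. With $d$ covariates scaled in the usual way, an iteration costs $\tilde{\mathcal O}((n+d)d)$ operations, so an effective draw costs about as much as one classical iteration. Given a constant-factor approximation of the posterior covariance, we obtain a constant gap at the same cost for arbitrary data, including under a flat prior. The same holds for the Bayesian Lasso at cost $\mathcal O(d^2)$. We also give guarantees from a feasible start for the two binary models.

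## 1. Introduction

A DA algorithm samples a posterior $\pi(\theta)$ by drawing auxiliary variables $z$ given $\theta$, and then updating $\theta$ given $z$. The standard examples are ProbitDA [AC93], LogitDA [PSW13] and LassoDA [PC08]. Their running time is the cost of an iteration times the number of iterations needed to mix. For binary regression the first factor is at least $nd$, the size of the design matrix. The second factor can be large even on simple data.

This paper asks whether the second factor can be removed: can these posteriors be sampled at roughly one pass over the data per effective draw, whatever the responses are? We show that they can. A better analysis of the classical algorithms cannot achieve this, so we change the augmentation.

### 1.1. Past work on the cost of DA algorithms

Lee and Zhang [LZ24] proved that ProbitDA and LogitDA mix in $\tilde{\mathcal O}(\|X\|_{\rm op}^2\lambda_{\max}(B))$ iterations, where $X$ is the design and $B$ is the prior covariance. With an intercept and scaled covariates this is $\tilde{\mathcal O}(n)$, giving at least $n^2d$ operations in total. For LassoDA they proved a warm-start bound of $\tilde{\mathcal O}(d^2(n+d)^2)$ iterations, each costing $\mathcal O(d^3)$.

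Growth in $n$ is unavoidable for the binary algorithms. On imbalanced data, Johndrow et al. [JSPD19] showed that both need $\tilde\Omega(\sqrt n)$ iterations. Ascolani and Zanella [AZ26] raised this to $\Omega(n/\log n)$ for ProbitDA, in $\chi^2$ distance. Remedies such as calibrated DA [DJD18] work well in examples, but we know of no guarantee for them that is uniform in the data and the dimension.

Bounds for gradient methods depend polynomially on the condition number, and usually on $d$ as well [WSC22]. Lee, Song and Vempala [LSV18] obtained nearly linear time for logistic regression when the posterior is well conditioned and the design is incoherent.

The closest algorithm to ours is the exact Hamiltonian Monte Carlo of Pakman and Paninski [PP14] for truncated Gaussians, which they applied to probit and Lasso regression. Idealized Hamiltonian dynamics with random durations [BS17] is known to relax in a time governed by the Poincaré constant alone [LW22, EL24]. Those results do not bound the cost of simulating the dynamics.

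### 1.2. Data augmentation with random knots

Let $l(t)=1/(1+e^{-t})$. Our starting point is the identity

$$
l(t)=\int_{\mathbb R}e^{-(z-t)_+}\;2\,l(z)^2(1-l(z))\,dz .
$$

It expresses the logistic likelihood as a mixture of hinge losses with a random knot $z$. Given $t$, the slope of the hinge has mean $\psi'(t)$ and variance exactly $\psi''(t)$, where $\psi=-\log l$. Thus an observation adds noise to the force only to the extent that it adds curvature to the posterior. The classical latent variables restrict the step even when the likelihood of an observation is nearly flat.

We construct such knots for all the terms in the three posteriors. Given the knots, Hamiltonian trajectories consist of parabolic arcs, so neither a step size nor a rejection step is needed.

### 1.3. Our contributions

1. We introduce the algorithm, KnotDA, and bound its spectral gap and its number of arcs per iteration (Theorem 3.1).
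2. For binary regression we prove a gap of at least $1/4$ without tuning, and nearly linear cost for scaled designs (Theorem 3.2 and Corollary 3.3).
3. With a preconditioner, we remove the scaling assumption and also cover the Lasso (Theorem 3.4).
4. For binary regression we construct the starting point and the preconditioner (Theorem 3.5).

| Model | Algorithm | Data | Relaxation time | Cost per iteration |
|---|---|---|---|---|
| Probit, logit | classical [LZ24] | scaled | $\mathcal O(n)$ | $\Omega(nd)$ |
| Probit, logit | KnotDA | scaled | at most $4$ | $\tilde{\mathcal O}((n+d)d)$ |
| Probit, logit | KnotDA, preconditioned | arbitrary | $\mathcal O(1)$ | $\tilde{\mathcal O}((n+d)d)$ |
| Lasso | classical [LZ24] | polynomially bounded | $\tilde{\mathcal O}(d^2(n+d)^2)$ | $\mathcal O(d^3)$ |
| Lasso | KnotDA, preconditioned | arbitrary | $\mathcal O(1)$ | $\mathcal O(d^2)$ |

### 1.4. Notations

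The letter $c$ denotes a universal constant that may change between occurrences, and $\tilde{\mathcal O}$ hides logarithmic factors. We write $\Sigma$ for the covariance of $\pi$. For a matrix $\Gamma\succ0$, let $C_\Gamma(\pi)$ be the smallest constant such that

$$
\operatorname{Var}_\pi f\le C_\Gamma(\pi)\,\mathbb E_\pi[\nabla f^T\Gamma\nabla f]
$$

for all smooth $f$. For functions, $\|\cdot\|$ is the $L^2$ norm.

## 2. Problem setup

### 2.1. Mixing time and cost with a warm start

A distribution $\nu$ is $\eta$-*warm* if $\nu\le\eta\pi$. Suppose that a kernel $\mathcal P$ is reversible, with nonnegative spectrum and spectral gap $\gamma$. Then

$$
\operatorname{TV}(\nu\mathcal P^k,\pi)\le\tfrac12\sqrt\eta\,e^{-\gamma k}.
$$

At stationarity, the average of $f$ over $k$ iterations has variance at most $2\operatorname{Var}_\pi f/(\gamma k)$. So $\mathcal O(1/\gamma)$ iterations give one effective draw.

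We count an arithmetic operation, a scalar function evaluation, or a draw from an explicit univariate law as one operation. An iteration *can be simulated at cost $K$ with error $\delta$* if some procedure, started from $\pi$, reproduces it exactly on an event $G$ with

$$
\mathbb P(G)\ge1-\delta,\qquad \mathbb E[\text{number of operations}\cdot\mathbf 1_G]\le K .
$$

From an $\eta$-warm start, $K$ and $\delta$ are multiplied by at most $\eta$. A one-time linear change of coordinates and Gram matrix computation are not counted in the cost per iteration.

### 2.2. The three posteriors

We consider probability densities on $\mathbb R^d$ of the form

$$
\pi(\theta)\propto e^{-U(\theta)},\qquad U(\theta)=\sum_{i=1}^N\psi_i(a_i^T\theta),\qquad a_i\neq0. \tag{1}
$$

**Probit and logit.** Take $a_i=(2y_i-1)x_i$, with $\psi_i=-\log\Phi$ or $\psi_i=-\log l$, for $i\le n$. A prior $\mathcal N(b,B)$ adds $d$ translates of $t^2/2$, whose vectors $a_i$ are the rows of $B^{-1/2}$. A flat prior adds nothing, and we allow it when the posterior is proper.

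**Lasso.** Let $v$ be the noise variance, with inverse gamma prior parameters $\alpha$ and $\xi$. In the coordinates $\varphi=\beta/\sqrt v$ and $\rho=1/\sqrt v$ of [PC08, LZ24], the posterior is

$$
\pi(\varphi,\rho)\propto\rho^{k}\exp\Big(-\tfrac12|\rho\tilde y-X\varphi|^2-\xi\rho^2-\lambda\|\varphi\|_1\Big),\qquad\rho>0, \tag{2}
$$

where $k=n+2\alpha-2$. We assume $k\ge1$ and $\lambda,\xi>0$. The quadratic part is a sum of at most $d+1$ squares. Hence (2) has the form (1) in dimension $d+1$, with $N\le2d+2$. The term $-k\log\rho$ is finite only on a half-line, which we deal with in Section 4.7.

**Definition 2.1.** Let $\psi:\mathbb R\to\mathbb R$ be convex and $C^2$. Cut $\mathbb R$ at a locally finite set of points into open intervals, called *cells*. For a cell $I$ put

$$
g_I^-=\inf_I\psi',\qquad g_I^+=\sup_I\psi',\qquad m_I=g_I^+-g_I^-,
$$

$$
J(t)=(\psi'(t)-g_I^-)(g_I^+-\psi'(t))\qquad(t\in I).
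$$

We call $\psi$ *admissible* if the cells can be chosen so that $0<m_I<\infty$ and the following hold.

- **(A1)** $J\le\psi''$ on every cell.
- **(A2)** $m_I|I'|\ge1/4$ whenever $I$ and $I'$ are adjacent.

We also declare $\lambda|t|$ admissible, with $J=0$.

Translating $\psi$, or adding an affine function to it, preserves admissibility.

**Lemma 2.2.** *The functions $-\log l$, $-\log\Phi$ and $t^2/2$ are admissible, with cells satisfying*

$$
(\psi''+J)/m_I\le2. \tag{3}
$$

*Proof.* We always have $J\le m_I^2/4$.

For $-\log l$, take the single cell $\mathbb R$. Then $m_I=1$ and $J=l(1-l)=\psi''$. For $t^2/2$, take cells of length one.

For $-\log\Phi$, put $M=\Phi'/\Phi$. Then $\psi'=-M$, and $\psi''=M(t+M)$ is decreasing with values in $(0,1)$ [Sam53]. Take the cells $(-j-1,-j)$ for $j\ge0$, together with $(0,\infty)$. On a bounded cell, $\psi''\ge\psi''(0)=2/\pi$ and $J\le1/4$. On $(0,\infty)$ we have $m_I=\sqrt{2/\pi}$. Since $t+M(t)$ is increasing,

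$$
J(t)\le M(0)M(t)\le(t+M(t))M(t)=\psi''(t).
$$

In all three cases $\psi''\le1$, $2/\pi\le m_I\le1$ and $|I|\ge1$. This gives (A2) and (3). ∎

### 2.3. KnotDA

**Auxiliary variables.** Fix an admissible $\psi$ and a value $t$. Each cell $I$ receives an independent knot $z_I\in I$, with density

$$
k_I(u\mid t)=\frac{\psi''(u)+J(u)}{m_I}\exp\Big(\psi(\bar t)-\psi(u)-g_I^+(\bar t-u)_++g_I^-(u-\bar t)_+\Big). \tag{4}
$$

Here $\bar t$ is the point of the closure of $I$ nearest to $t$. For the logit there is one knot, and $l(z)$ has the triangular distribution on $[0,1]$ with mode $l(t)$.

Let $W(\cdot\,;z)$ be the continuous function whose slope on $I$ is $g_I^-$ to the left of $z_I$, and $g_I^+$ to the right. It is convex and piecewise linear, with kinks only at the knots. For $\psi=\lambda|t|$ we put $W=\psi$, with a fixed knot at $0$. For the target (1), the knots of different terms are independent given $\theta$, and we write

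$$
W(\theta;z)=\sum_{i=1}^N W_i(a_i^T\theta;z_i).
$$

**Algorithm 1 (KnotDA).** The input is a matrix $\Gamma\succ0$. One iteration from $\theta$ consists of three steps.

1. For each $i$, draw the knots $z_i$ from (4) with $t=a_i^T\theta$.
2. Draw $v\sim\mathcal N(0,\Gamma)$ and $T\sim\operatorname{Exp}(1)$ independently.
3. Solve $\ddot\theta_\tau=-\Gamma\nabla W(\theta_\tau;z)$ with $\theta_0=\theta$ and $\dot\theta_0=v$. Return $\theta_T$.

A *crossing* occurs when $a_i^T\theta_\tau$ passes a knot of the $i$th term. Between crossings the acceleration is constant. Only the two knots on either side of $a_i^T\theta_\tau$ are needed at any time. Other knots are drawn when first needed, from their law given $\theta_0$.

## 3. Main results

Throughout, put

$$
s_i=(a_i^T\Gamma a_i)^{1/2},\qquad\sigma_i=(a_i^T\Sigma a_i)^{1/2},\qquad S=\sum_i s_i,\qquad\ell=\log\frac{N(2+S)}{\delta}.
$$

**Theorem 3.1.** *Let every $\psi_i$ in (1) be admissible. Then KnotDA is reversible for $\pi$ and has nonnegative spectrum. Its spectral gap satisfies*

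$$
\gamma\ge\frac1{3+C_\Gamma(\pi)} .
$$

*At stationarity, the expected number of crossings in an iteration is at most $c\sum_i s_i/\sigma_i$. If steps 2 and 3 are replaced by an exact draw from $\pi(\theta\mid z)$, the resulting two-block Gibbs sampler has gap at least $1/2$.*

**Binary regression without tuning.** The prior covariance is always available as a choice of $\Gamma$.

**Theorem 3.2.** *Consider probit or logit regression with prior $\mathcal N(b,B)$, and take $\Gamma=B$. For all $X$, $y$, $b$ and $B$, KnotDA has spectral gap at least $1/4$. An iteration can be simulated with error $\delta$ at cost*

$$
\mathcal O\big(d\,(n+S\ell^{3/2})\big),\qquad\text{where }S=d+\sum_{i=1}^n(x_i^TBx_i)^{1/2}.
$$

By Cauchy–Schwarz, $S\le d+(n\operatorname{tr}XBX^T)^{1/2}$. This gives the following corollary, whose hypothesis holds with high probability for the random designs of [LZ24].

**Corollary 3.3.** *Let $X=[\mathbf 1_n\ \ \tilde X/\sqrt d]$, with $\|\tilde X\|_F^2=\mathcal O(nd)$ and $\lambda_{\max}(B)=\mathcal O(1)$. For every response vector, KnotDA reaches TV error $\epsilon$ from an $\mathcal O(1)$-warm start in $\mathcal O(\log(1/\epsilon))$ iterations. The total cost is $\tilde{\mathcal O}((n+d)d)$.*

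The corollary covers the imbalanced data on which the classical algorithms are provably slow.

**Arbitrary data.** Let $K_0$ be the universal constant in fact (F2) below.

**Theorem 3.4.** *Suppose that $\kappa^{-1}\Sigma\preceq\Gamma\preceq\kappa\Sigma$. For each of the three models and for all data, KnotDA has spectral gap at least $1/(3+K_0\kappa)$. Moreover:*

1. *For probit and logit regression with a Gaussian or flat prior, an iteration can be simulated with error $\delta$ at cost $\mathcal O(\sqrt\kappa\,(n+d)\,d\,\ell^{3/2})$.*
2. *For the Lasso, an iteration can be simulated without error at cost $\mathcal O(\sqrt\kappa\,d^2)$.*

The scale of the data enters only through the logarithm $\ell$. Nothing is assumed about separation, collinearity or leverage.

**A feasible start.** As in [LZ24], we take the posterior mode as given.

**Theorem 3.5.** *Consider probit or logit regression with a Gaussian prior, in coordinates where $B=\mathbb I_d$. Put $L=1+\|X\|_{\mathrm{op}}^2$, and let $S$ be as in Theorem 3.2.*

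1. *A posterior draw can be simulated with error $\epsilon$ at cost $\tilde{\mathcal O}(d^{3/2}(n+S))$.*
2. *A posterior draw, together with a matrix $\Gamma$ satisfying $\Sigma/2\preceq\Gamma\preceq2\Sigma$, can be obtained with error $\epsilon$ at cost $\tilde{\mathcal O}((n+d)d^3)$.*

*The hidden factors are polylogarithmic in $n$, $d$, $L$ and $1/\epsilon$.*

In the setting of Corollary 3.3, the first bound is $\tilde{\mathcal O}((n+d)d^{3/2})$.

## 4. Proofs

### 4.1. Proof strategy overview and preliminaries

We first show that the random force $\nabla W$ is unbiased, and that its covariance is at most $\nabla^2U$. Bochner's formula then absorbs this noise and gives the gap. Stationarity bounds the number of crossings. Finally, we inspect each observation only when it is near a knot.

Replacing $\theta$ by $\Gamma^{-1/2}\theta$, we assume $\Gamma=\mathbb I$ in Sections 4.2–4.6. Thus $s_i=|a_i|$. We use the following known facts.

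- **(F1)** An $\omega$-strongly log-concave law on $\mathbb R^d$ has Poincaré constant at most $1/\omega$. Its mean squared distance to its mode is at most $d/\omega$.
- **(F2)** Every log-concave law has Poincaré constant at most $K_0\|\Sigma\|_{\rm op}$, with $K_0$ universal. This is the recently proved Kannan–Lovász–Simonovits conjecture [BKL26, BK26]. The earlier bound of [Kla23] gives $\mathcal O(\log d)$ in place of $K_0$. Only Theorems 3.4 and 3.5(2) use this fact.
- **(F3)** Marginals of log-concave functions are log-concave. A univariate log-concave density with variance $\sigma^2$ is bounded by $1/\sigma$ [LV07].
- **(F4)** (Bulinskaya's lemma [AW09].) Let a real process have $C^1$ paths and uniformly bounded one-dimensional densities. Almost surely, it never takes a prescribed value with zero derivative.
- **(F5)** For a log-concave law, the empirical covariance of $d\operatorname{polylog}(d/\delta)$ independent draws is within a factor $2$ of $\Sigma$, with probability at least $1-\delta$ [Rud99, LV07].

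### 4.2. The augmentation

**Lemma 4.1.** *Formula (4) defines a probability density, and $k_I(u\mid t)\le(\psi''(u)+J(u))/m_I$. If $\theta\sim\pi$ and $z$ is drawn given $\theta$, then $\pi(\theta\mid z)\propto e^{-W(\theta;z)}$. For almost every $\theta$,*

$$
\mathbb E[\nabla W\mid\theta]=\nabla U,\qquad\operatorname{Cov}(\nabla W\mid\theta)=\sum_iJ_i(a_i^T\theta)\,a_ia_i^T. \tag{5}
$$

*Proof.* Put $F(u)=(\psi'(u)-g_I^-)/m_I$, so that $J=m_I^2F(1-F)$. Let $E(u)$ be the exponential factor in (4). Since $g_I^-\le\psi'\le g_I^+$ on $I$, we have $E\le1$. Also $E(\bar t)=1$.

For $u<\bar t$ we have $E'=m_I(1-F)E$, and for $u>\bar t$ we have $E'=-m_IFE$. Therefore

$$
k_I=(FE)'\quad(u<\bar t),\qquad k_I=-\big((1-F)E\big)'\quad(u>\bar t).
$$

The function $F$ tends to $0$ and $1$ at the two ends of $I$. Hence $k_I$ has mass $F(\bar t)$ to the left of $\bar t$, and mass $1-F(\bar t)$ to the right.

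For $t\in I$, the slope $W'(t)$ therefore equals $g_I^+$ with probability $F(t)$, and $g_I^-$ otherwise. Its mean is $\psi'(t)$ and its variance is $J(t)$. Independence over $i$ gives (5).

For fixed $z_I$, the function $t\mapsto\log k_I(z_I\mid t)$ is continuous. Its derivative is $\psi'-W'$ on $I$ and zero outside $I$. Only finitely many cells meet a bounded interval. So, for a fixed reference point $\theta^\circ$, the law of $z$ given $\theta$ has density

$$
\exp\big(U(\theta)-U(\theta^\circ)-W(\theta;z)+W(\theta^\circ;z)\big)
$$

with respect to its law given $\theta^\circ$. Multiplying by $e^{-U(\theta)}$ identifies $\pi(\theta\mid z)$. ∎

### 4.3. The number of crossings

Let $\mu$ be the joint law of $(\theta,z,v)$ when $\theta\sim\pi$. Let $D_i$ be the distance from $a_i^T\theta$ to the nearest knot of the $i$th term. Define

$$
h_i=\sup_{r>0}\frac{\mu(D_i\le r)}r,\qquad R=\sum_is_ih_i .
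$$

**Lemma 4.2.** *We have $h_i\le c/\sigma_i$. If $\psi_i$ satisfies (3), then also $\mu(D_i\le r\mid\theta)\le4r$.*

*Proof.* The second claim follows from the bound on $k_I$ in Lemma 4.1, because the cells are disjoint.

For the first claim, drop the index $i$ and let $p$ be the density of $t=a^T\theta$. By (F3), $p\le1/\sigma$. This settles the case $\psi=\lambda|t|$.

In the other cases, (F3) also shows that $-\log p-\psi$ is convex. Let $I_0$ be a cell whose closure contains a mode of $p$, and let $I_1,I_2,\dots$ be the cells to its right. The slope of $-\log p$ is nonnegative to the right of the mode, and it increases by at least $m_{I_j}$ across $I_j$. For $j\ge1$, condition (A2) then shows that $-\log p$ increases by at least $1/4$ across $I_{j+1}$. The same holds to the left. Summing two geometric series gives

$$
\sum_I\sup_Ip\le c/\sigma .
$$

Let $I^*$ be the union of $I$ and its neighbours. If $z_I$ is the knot nearest to $t$, then $t$ lies in the closure of $I^*$, since otherwise a neighbouring knot would be nearer. By (A1), $k_I(u\mid t)\le2\psi''(u)/m_I$, and this bound has integral $2$ over $I$. Hence

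$$
\mu(D\le r)\le\sum_I\int_I\frac{2\psi''(u)}{m_I}\;2r\,\sup_{I^*}p\;du\le12r\sum_I\sup_Ip\le\frac{cr}\sigma.\qquad∎
$$

**Lemma 4.3.** *For $\mu$-almost every initial state, the motion in step 3 is defined for all real times and has finitely many crossings in bounded time. The flow preserves $\mu$. The expected number of crossings in an iteration is at most $R$.*

*Proof.* Fix $z$ such that $e^{-W}$ is integrable. Since $W$ is convex, it has compact sublevel sets. Convolve $W$ with a symmetric mollifier of radius $1/j$ to obtain $W^{(j)}\ge W$. The laws proportional to $\exp(-W^{(j)}-|v|^2/2)$ converge in total variation to $\mu(\cdot\mid z)$.

Consider the stationary Hamiltonian process for each $W^{(j)}$. On a set of bounded energy, its position and velocity are bounded and Lipschitz in time, uniformly in $j$. So these processes are tight. Any limit is stationary with marginal $\mu(\cdot\mid z)$. It satisfies $\dot\theta=v$ everywhere, and $\dot v=-\nabla W(\theta)$ away from the knot hyperplanes.

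By (F3) and (F4), the limit almost surely meets these hyperplanes only transversally. Such meetings with a given hyperplane are isolated, and the hyperplanes are locally finite. So there are finitely many meetings in bounded time. The limit is therefore the piecewise parabolic path determined by its initial state. This proves existence and invariance.

As $r\to0$, each crossing of the $i$th term in $(0,1)$ contributes $2r$ to the integral $\int_0^1|a_i^Tv_\tau|\,\mathbf 1\{D_i\le r\}\,d\tau$. Under $\mu$, the velocity is independent of $(\theta,z)$. By Fatou's lemma, the expected number of these crossings per unit time is at most

$$
\liminf_{r\to0}\frac{\mathbb E|a_i^Tv|\;\mu(D_i\le r)}{2r}\le s_ih_i. \tag{6}
$$

Finally, $T$ is independent of the path and has mean one. ∎

### 4.4. Proof of Theorem 3.1

The crossing bound follows from Lemmas 4.2 and 4.3. For the gap we use the $L^2$ duality method (see [CFM04]), as do the analyses of continuous-time dynamics in [LW22, EL24]. The new point is the role of (A1) in (10).

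**The Dirichlet form.** The flow acts on $L^2(\mu)$ as a unitary group $e^{i\tau H}$, with $H$ self-adjoint. Reversing the velocity preserves $\mu$, fixes every function of $\theta$, and reverses time. We also have

$$
\int_0^\infty e^{-\tau}\cos(\tau x)\,d\tau=\frac1{1+x^2}.
$$

Consequently, for functions $f,g$ of $\theta$,

$$
\langle f,\mathcal Pg\rangle=\langle f,(1+H^2)^{-1}g\rangle .
$$

So $\mathcal P$ is reversible with nonnegative spectrum. Its Dirichlet form is $\mathcal E(f)=\langle f,H^2(1+H^2)^{-1}f\rangle$.

**The Langevin operator.** For $g\in C_c^\infty(\mathbb R^d)$, put $\mathcal Lg=\Delta g-\nabla U\cdot\nabla g$. Bochner's formula gives

$$
\mathbb E\|\nabla^2g\|_F^2+\sum_i\mathbb E\big[\psi_i''(a_i^T\theta)\,(a_i^T\nabla g)^2\big]\le\|\mathcal Lg\|^2. \tag{7}
$$

For $U\in C^2$ this is an equality, obtained by integration by parts. Terms $\lambda|t|$ are omitted from the sum. To justify this, replace them by $\lambda\sqrt{t^2+\varepsilon^2}$, discard their nonnegative contribution, and let $\varepsilon\to0$.

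Next, $\mathbb E|\nabla g|^2=-\langle g-\mathbb Eg,\mathcal Lg\rangle$. Cauchy–Schwarz and the Poincaré inequality then give

$$
\mathbb E|\nabla g|^2\le C_\Gamma(\pi)\,\|\mathcal Lg\|^2. \tag{8}
$$

The functions $\mathcal Lg$ are dense among the centered functions in $L^2(\pi)$. Indeed, suppose that $f$ is orthogonal to all of them. Then $u=fe^{-U}$ solves $\Delta u=-\operatorname{div}(u\nabla U)$ in distributions. Since $\nabla U$ is locally bounded, $u$ and $f$ belong to $H^1_{\rm loc}$. Testing the equation against $\chi^2f$, for a cutoff $\chi$, gives

$$
\mathbb E[\chi^2|\nabla f|^2]\le4\,\mathbb E[f^2|\nabla\chi|^2].
$$

Letting $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$ shows that $f$ is constant.

**The gap.** Along a trajectory, $g(\theta_\tau)$ has derivative $v\cdot\nabla g$, which is locally Lipschitz in time. Its second derivative is

$$
v^T\nabla^2g\,v-\nabla W\cdot\nabla g=\mathcal Lg+\big(v^T\nabla^2g\,v-\Delta g\big)+(\nabla U-\nabla W)\cdot\nabla g. \tag{9}
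$$

Given $\theta$, the last two terms are independent and centered, by (5). Using (A1) and (7), the squared norm of (9) is

$$
\|\mathcal Lg\|^2+2\,\mathbb E\|\nabla^2g\|_F^2+\sum_i\mathbb E\big[J_i\,(a_i^T\nabla g)^2\big]\le3\|\mathcal Lg\|^2. \tag{10}
$$

Thus $g$ lies in the domain of $H^2$, and (9) equals $-H^2g$. Moreover, $\|Hg\|^2=\mathbb E|\nabla g|^2$.

Let $f$ be a centered function of $\theta$. The spectral theorem and Cauchy–Schwarz, followed by (8) and (10), give

$$
\langle f,\mathcal Lg\rangle=-\langle f,H^2g\rangle
\le\mathcal E(f)^{1/2}\big(\|Hg\|^2+\|H^2g\|^2\big)^{1/2}
\le\mathcal E(f)^{1/2}\big(3+C_\Gamma(\pi)\big)^{1/2}\|\mathcal Lg\|.
$$

Letting $\mathcal Lg\to f$ proves that $\|f\|^2\le(3+C_\Gamma(\pi))\,\mathcal E(f)$.

**The two-block sampler.** Put $G=\Delta g-\nabla W\cdot\nabla g$. Integration by parts gives $\mathbb E[G\mid z]=0$. By (5), (A1) and (7), we have $\mathbb E[G\mid\theta]=\mathcal Lg$ and $\|G\|^2\le2\|\mathcal Lg\|^2$. Therefore

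$$
\langle f,\mathcal Lg\rangle=\mathbb E\big[(f-\mathbb E[f\mid z])\,G\big]\le\big(2\,\mathbb E\operatorname{Var}(f\mid z)\big)^{1/2}\|\mathcal Lg\|.
$$

The Dirichlet form of the two-block sampler is $\mathbb E\operatorname{Var}(f\mid z)$, so its gap is at least $1/2$. ∎

### 4.5. The cost of an iteration

**Lemma 4.4.**

1. *An iteration can be simulated without error at cost $\mathcal O(N(N+R))$.*
2. *If every $\psi_i$ satisfies (3), it can be simulated with error $\delta$ at cost $\mathcal O(d(N+R\,\ell^{3/2}))$.*

*Proof.* Integrability of (1) forces $N\ge d$.

For part 1, store each $a_i^T\theta_\tau$ and its first two derivatives. The next crossing is found by solving $\mathcal O(N)$ quadratic equations. A crossing of term $j$ changes the acceleration by a multiple of $a_j$. With the Gram matrix $(a_i^Ta_j)$, all updates cost $\mathcal O(N)$. Now apply Lemma 4.3.

For part 2, we inspect distant constraints less often, an idea used for the ball walk by Mangoubi and Vishnoi [MV19]. We store only $\theta$, $v$, $\nabla W$ and the knots. Fix an integer $k_*$, and put

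$$
\Theta^2=4\log(2^{k_*+4}N/\delta).
$$

The following recursive procedure takes a dyadic time window of length $2^{-k}$ and a list $A$ of terms.

1. At the start of the window, compute $D_i$ for $i\in A$. Put $A'=\{i\in A:D_i\le\Theta s_i2^{-k}\}$.
2. If $|A'|\le1$, follow the motion through the window, looking for crossings of the term in $A'$ only.
3. Otherwise, if $k<k_*$, process the two halves in order with the list $A'$. If $k=k_*$, declare failure.

Apply this with the full list to $[0,1],[1,2],\dots$ until time $T$. Note that $\mathbb E\lceil T\rceil<2$.

*Correctness.* For the true trajectory, let $Y$ be the average of $|a_i^Tv_\tau|/s_i$ over a fixed window. By Jensen's inequality and stationarity, $\mathbb Ee^{Y^2/4}\le\sqrt2$. A union bound over terms and over windows of depth at most $k_*$ shows that all these averages are less than $\Theta$, except with probability $\delta/2$. On that event, a term removed from the list cannot reach a knot during the window. The procedure then follows the true trajectory unless it declares failure.

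Failure requires two terms with $D_i\le\Theta s_i2^{-k_*}$ at the start of a window of depth $k_*$. At a fixed time the true state has law $\mu$, under which the $D_i$ are independent given $\theta$. By Lemma 4.2, failure has probability at most

$$
2\cdot2^{k_*}\sum_{i<j}(4\Theta s_i2^{-k_*})(4\Theta s_j2^{-k_*})\le16\,\Theta^2S^2\,2^{-k_*}.
$$

This is at most $\delta/2$ for some $k_*=\mathcal O(\ell)$. With this choice, $\Theta=\mathcal O(\sqrt\ell)$.

*Cost.* Computing one $D_i$, advancing the state, or processing a crossing costs $\mathcal O(d)$. Depth zero therefore costs $\mathcal O(Nd)$ in expectation.

At the start of a window of depth $k$, the expected number of terms with $D_i\le\Theta s_i2^{-k}$ is at most $\Theta R2^{-k}$. There are at most $2^{k+1}$ such windows in expectation. So depth $k+1$ costs $\mathcal O(d\,\Theta R)$. The crossings add $\mathcal O(dR)$. Summing over depths proves part 2. ∎

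### 4.6. Proof of Theorem 3.2

In coordinates where $B=\mathbb I_d$, the posterior is $1$-strongly log-concave. By (F1), $C_B(\pi)\le1$, and Theorem 3.1 gives $\gamma\ge1/4$.

Each of the $d$ prior terms has $s_i=1$, and each likelihood term has $s_i=(x_i^TBx_i)^{1/2}$. Lemmas 2.2 and 4.2 give $R\le4S$. Lemma 4.4(2) then gives the cost. ∎

### 4.7. Proof of Theorem 3.4

The assumption on $\Gamma$ and (F2) give $C_\Gamma(\pi)\le K_0\kappa$. It also gives $s_i\le\sqrt\kappa\,\sigma_i$, so $R\le c\sqrt\kappa\,N$. For binary regression, the result follows from Theorem 3.1 and Lemma 4.4(2).

For the Lasso we must treat $\psi(\rho)=-k\log\rho$. Put $r=1+k^{-1/2}\le2$, and use the cells $(r^j,r^{j+1})$ for $j\in\mathbb Z$. A cell $(u,ru)$ has length $u/\sqrt k$ and $m_I=\sqrt k/(ru)$. Hence $J\le k/(4r^2u^2)\le\psi''$ on it. For its two neighbours, $m_I|I'|$ equals $r^{-2}$ and $1$. So (A1) and (A2) hold, and we define KnotDA with these cells.

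To reduce to a finite potential, let $u_j=r^{-j}$. To the left of $u_j$, replace $\psi$ by its second-order Taylor polynomial at $u_j$, and use cells of length $u_j/\sqrt k$. These cells have $m_I=\sqrt k/u_j$, so the modified function is admissible. Let $\pi_j$ be the resulting target.

The modified functions converge pointwise to $\psi$, taken to be $+\infty$ on $\rho\le0$. All of them are bounded below by $-k(\rho-1)$. Since $\lambda,\xi>0$, dominated convergence shows that the normalizing constants, densities and covariances of $\pi_j$ converge to those of $\pi$.

Let $p_j$ be the density of $\rho$ under $\pi_j$. By the argument for (6), the stationary trajectory for $\pi_j$ visits $\{\rho\le u_j\}$ before time $T$ with probability at most

$$
\pi_j(\rho\le u_j)+\Gamma_{\rho\rho}^{1/2}\,p_j(u_j).
$$

This tends to zero, because $p_j(u_j)=\mathcal O(u_j^k)$. Off this event, the laws of the trajectories for $\pi_j$ and $\pi$ agree up to the ratio of normalizing constants. So the Lasso trajectory is almost surely well defined, and the trajectory laws converge in total variation.

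Reversibility, positivity and the gap inequality therefore pass to the limit for bounded functions, and hence for all of $L^2(\pi)$. The crossing bound passes to the limit by monotone convergence. Since $N\le2d+2$, the implementation in Lemma 4.4(1) costs $\mathcal O(\sqrt\kappa\,d^2)$. ∎

### 4.8. Proof of Theorem 3.5

We use Gaussian cooling [CV18]. Let $\theta_\star$ be the mode, and put $Q=|\theta-\theta_\star|^2/2$. For $\omega\ge1$, define

$$
\pi_\omega\propto e^{-U-(\omega-1)Q}.
$$

This is a binary regression posterior with prior covariance $\mathbb I_d/\omega$ and mode $\theta_\star$. The Hessian of its potential lies between $\omega\mathbb I_d$ and $(\omega+L)\mathbb I_d$.

Take $\omega_0=dL$. The law $\mathcal N(\theta_\star,\mathbb I_d/(\omega_0+L))$ is warm for $\pi_{\omega_0}$, with constant $(1+L/\omega_0)^{d/2}\le\sqrt e$. For $\delta\le1/2$, put

$$
q=\lceil\log(1/\delta)\rceil,\qquad\zeta=(dq)^{-1/2},\qquad\omega_{j+1}=\max\{1,\ \omega_j/(1+\zeta)\}.
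$$

This sequence reaches $1$ after $\mathcal O(\sqrt{dq}\,\log(2dL))$ stages.

Let $\Lambda(\omega)$ be the logarithm of the normalizing constant of $\pi_\omega$. By (F1),

$$
\Lambda''(\omega)=\operatorname{Var}_{\pi_\omega}Q\le d/\omega^2 .
$$

For consecutive values $\omega>\omega'$, put $\Delta=\omega-\omega'\le\zeta\omega'$. Taylor's formula at $\omega$ gives

$$
\log\mathbb E_{\pi_\omega}\Big(\frac{d\pi_\omega}{d\pi_{\omega'}}\Big)^q
=\Lambda(\omega+q\Delta)+q\Lambda(\omega-\Delta)-(q+1)\Lambda(\omega)
\le\frac{(q^2+q)\zeta^2d}2\le q .
$$

By Markov's inequality, the density ratio exceeds $e^2$ with $\pi_\omega$-probability at most $\delta$. Let $\nu$ be $\pi_\omega$ conditioned on the complementary event. Then

$$
\operatorname{TV}(\nu,\pi_\omega)\le\delta,\qquad\nu\le2\pi_\omega,\qquad\nu\le2e^2\pi_{\omega'}. \tag{11}
$$

**Part 1.** At each stage, run $\mathcal O(q)$ iterations of KnotDA with $\Gamma=\mathbb I_d/\omega$. By (11) and Theorem 3.2, we can couple the start of each stage with an $\mathcal O(1)$-warm start, and its end with an exact draw. The coupling and simulation errors total $\mathcal O(q\delta)$ per stage. Each stage costs $\tilde{\mathcal O}(d(n+S))$. Taking $\delta$ inverse polynomial in $d$, $L$ and $1/\epsilon$ proves the claim.

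**Part 2.** Consecutive covariance matrices are within a universal factor of each other. To see this, fix a direction. The two dominations in (11) bound the variance of $\nu$ by a constant times either variance. By (F3), they also bound the marginal density of $\nu$ by a constant over either standard deviation. A density bounded by $M$ has variance at least $1/(12M^2)$, which gives the reverse bounds.

The matrix $\mathbb I_d/\omega_0$ is within a factor $2$ of the covariance of $\pi_{\omega_0}$. Suppose that we have such approximations through stage $j$. Run $\tilde{\mathcal O}(d)$ fresh independent cooling sequences through stage $j+1$, preconditioning each stage with the approximation from the preceding one. Theorem 3.4 applies with $\kappa=\mathcal O(1)$, and (F5) gives the next approximation.

There are $\tilde{\mathcal O}(\sqrt d)$ rounds. Each uses $\tilde{\mathcal O}(d)$ sequences of $\tilde{\mathcal O}(\sqrt d)$ stages, and a stage costs $\tilde{\mathcal O}((n+d)d)$. The total is $\tilde{\mathcal O}((n+d)d^3)$, which also covers the changes of coordinates. One further sequence supplies the draw. ∎

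## 5. Conclusion and discussion

Imbalanced data and poor conditioning slow down the classical DA algorithms, but they do not make the posteriors expensive to sample. With random knots, an effective draw from a probit or logit posterior costs a polylogarithmic number of passes over the data when $d\le n$. This needs no tuning for scaled designs, and a preconditioner for arbitrary ones. Three limitations remain.

**Initialization.** The cost bounds use a warm start, and our first draw costs a factor $\sqrt d$ more than later ones. Computing the preconditioner is more expensive still. For the Lasso and for flat priors, we leave both tasks to general polynomial-time methods such as [LV07].

**Implementation.** We work in exact real arithmetic, and the nearly linear implementation is allowed to fail with probability $\delta$. We have not run numerical experiments.

**Other models.** Theorem 3.1 applies to any likelihood built from admissible functions. We do not know whether the pointwise condition (A1) can be replaced by an averaged one, which might cover all convex losses.
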